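\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round,authoryear]{natbib}
\usepackage[margin=3cm]{geometry}
\usepackage{thmtools}
\usepackage{thm-restate}

\declaretheorem[name=Theorem]{thm}
\declaretheorem[name=Corollary]{cor}
\newcommand*\sd{\succ_{sd}}
\newcommand*\E{\mathbb{E}}

\title{Pairing Gains with Losses: A Simpler Proof of\\ Stochastic Dominance under Background Uncertainty}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Tarsney's Sufficiency Theorem says that one option stochastically dominates another whenever the ratio of its expectational upside to its expectational downside exceeds the factor by which the background density can vary over the range of the stakes. The existing proof bounds a quotient of two integrals. In this paper I show that no such estimate is needed. If we pair a randomly chosen gain with a randomly chosen loss, the difference between the options' chances of reaching any target is exactly the average of a quantity that the hypothesis makes positive. This proves the theorem at full strength in a few lines, and a suitable choice of pairing can improve the resulting bound. I also give a short proof of the companion Necessity Theorem, with a sharper conclusion.
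\end{abstract}

\section{Introduction}
\label{section-intro}

We never take a gamble in isolation. What we win or lose is added to whatever else the world has in store, and about that we are usually very unsure. \cite{tarsney2018} and \cite{pomatto2020} discovered independently that this \textit{background uncertainty} can turn an advantage in expectation into stochastic dominance: a better chance of reaching a target, wherever the target is set.

The main result of Tarsney's paper, the Sufficiency Theorem, gives an explicit condition under which this happens.\footnote{I refer throughout to version 8 of that paper (August 2020). Neighbouring results have different hypotheses. \cite{pomatto2020} allow any two gambles with unequal finite means, but construct a background to suit them; \cite{guan2026} extend this to higher orders of dominance. \cite{mu2024} give a sharp condition for accepting a gamble rather than nothing, and show in their Theorem 3 that sufficiently heavy tails on both sides suffice to rank two bounded gambles with unequal means.} Its proof has two stages. The first writes the difference between two options' chances of reaching a target as one integral minus another. The second estimates the quotient of those integrals.

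My aim is to do without the second stage. The two integrals can be read as a single average over pairs, each consisting of one gain and one loss. The hypothesis of the theorem then tells us that in every pair the gain outweighs the loss. Since the original proof is already short, the saving is modest in length, but it removes the only step in which an integral has to be estimated. No earlier result on stochastic dominance is assumed.

\S\ref{section-setup} fixes notation. In \S\ref{section-results} I explain the pairing by an example, state the Sufficiency and Necessity Theorems, and draw some consequences. \S\ref{section-simpler} compares the argument with its predecessors, and \S\ref{section-conclusion} sums up. Complete proofs are in the appendix.

\section{Formal setup}
\label{section-setup}

I borrow Tarsney's terminology. Two options $O_i$ and $O_j$ have \textit{simple payoffs} $X$ and $Y$, which are bounded random variables. (Tarsney requires them to take finitely many values.) The \textit{background payoff} $W$ is independent of each and has probability density $\beta$. The overall payoffs are $X+W$ and $Y+W$. We say that $O_i$ \textit{stochastically dominates} $O_j$, and write $O_i \sd O_j$, if
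\[
\Pr(X+W\geq v)\geq\Pr(Y+W\geq v)
\]
for every real $v$, with strict inequality for some $v$.

The options are compared through the function
\[
\Delta(t):=\Pr(X\geq t)-\Pr(Y\geq t).
\]
Writing $z^+=\max(z,0)$ and $z^-=\max(-z,0)$, we define the \textit{upside} and \textit{downside} of choosing $O_i$ as
\[
U:=\int_{-\infty}^{\infty}\Delta^+(t)\,dt,
\qquad
D:=\int_{-\infty}^{\infty}\Delta^-(t)\,dt.
\]
I assume that $X$ and $Y$ differ in distribution, since otherwise neither theorem applies. Let $L>0$ be the length of the smallest closed interval outside which $\Delta$ vanishes. The \textit{rate} of the background is
\[
R:=\sup_{|x-y|<L}\frac{\beta(x)}{\beta(y)}.
\]
This is Tarsney's $\operatorname{rate}(O_i,O_j,\beta)$. Like his definition, it presupposes that $\beta$ is positive, which I assume wherever $R$ appears.\footnote{Nothing is lost by this. If we instead define $R$ as the least constant such that $\beta(x)\leq R\beta(y)$ whenever $|x-y|<L$, then for finite $R$ a single zero of $\beta$ would spread to the whole line, which is impossible for a density. I also write suprema where Tarsney writes maxima, so that we need not ask whether they are attained.} No continuity or smoothness is required of $\beta$.

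\section{Stochastic dominance by pairing}
\label{section-results}

\subsection{How gains are paired with losses}

Consider Tarsney's Basic Gamble, which pays $2$ or $-1$ with equal probability, and compare it with a sure payoff of $0$. Fix a target $v$. If the background leaves you $t$ short of the target, gambling changes your chance of reaching it by $\Delta(t)$. This is $\frac12$ for $0<t\leq2$, it is $-\frac12$ for $-1<t\leq0$, and it is zero otherwise. The probability density of a shortfall of $t$ is $\beta(v-t)$.

Now pick a point $S$ uniformly from the first interval, where gambling helps, and a point $T$ uniformly from the second, where it hurts. The net effect of gambling on your chance of reaching $v$ is the average of
\[
\beta(v-S)-\tfrac12\beta(v-T).
\]
The two points are less than $3$ apart. So if $\beta$ changes by less than a factor of $2$ over such distances, we are averaging positive numbers, and gambling improves your chance.

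The same thing can be done for any two options. Call $S$ a \textit{gain point} if it is drawn with density $\Delta^+/U$, and $T$ a \textit{loss point} if it is drawn with density $\Delta^-/D$. They may be drawn independently, or with any other joint distribution. The quantity to be averaged is then $U\beta(v-S)-D\beta(v-T)$.

\subsection{Sufficiency Theorem}

This observation proves Tarsney's main result.

\begin{restatable}[Sufficiency Theorem]{thm}{Sufficiency}
\label{theorem-sufficiency}
If $U/D>R$, then $\Pr(X+W\geq v)>\Pr(Y+W\geq v)$ for every $v$. In particular, $O_i\sd O_j$.
\end{restatable}

When $D=0$ we read $U/D$ as $+\infty$, so in every case the hypothesis means that $R$ is finite and $U>RD$. Informally, the background can make a loss point at most $R$ times as likely to matter as the gain point paired with it, while the gain point carries more than $R$ times the weight.

\subsection{Necessity Theorem}

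Tarsney's second result limits what background uncertainty can do. Let
\[
h:=\sup_t\Delta(t),
\qquad
d(v):=\int_{-\infty}^{\infty}\Delta^-(v-y)\,\beta(y)\,dy.
\]
He shows that dominance requires $\max_v d(v)<h$. This too can be proved by averaging one pointwise inequality, and doing so supplies an explicit margin. Here $\beta$ may be any density.

\begin{restatable}[Necessity Theorem]{thm}{Necessity}
\label{theorem-necessity}
If $O_i\sd O_j$, then
\[
\sup_v d(v)\leq\frac{h}{1+h}<h.
\]
\end{restatable}

The margin spares us a separate argument for strictness.\footnote{It also avoids a small gap. The original proof infers that $\int\Delta^+(v-y)\beta(y)\,dy<h$ for all $v$ from the fact that $\Delta$ is not constant. That inequality is correct for positive $\beta$, but not for every density: if $X=1$, $Y=0$, $W$ is uniform on $[0,1]$ and $v=1$, both sides equal $1$. As Theorem \ref{theorem-necessity} shows, Tarsney's conclusion is unaffected.}

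\subsection{Illustrations and implications}
\label{section-illustrations}

The proof of Theorem \ref{theorem-sufficiency} compares each loss point only with its own partner. What matters, therefore, is the distance between partners, which may be much less than $L$. Say that a positive density $\beta$ has \textit{decay rate at most $r$} if $|\ln\beta(x)-\ln\beta(y)|\leq r|x-y|$ for all $x$ and $y$. This is the integrated form of Tarsney's `large tails' condition $|\beta'|/\beta\leq r$.

\begin{restatable}{cor}{Pairing}
\label{corollary-pairing}
Suppose that $U,D>0$, that $\beta$ has decay rate at most $r$, and that gain and loss points can be drawn so that $|S-T|\leq\ell$ with probability $1$. If $U/D>e^{r\ell}$, then $O_i\sd O_j$.
\end{restatable}

We can always take $\ell=L$, and this recovers the conclusion for which Tarsney wants the theorem. For any common lower bound $c$ on the simple payoffs, $\E X=c+\int_c^\infty\Pr(X\geq t)\,dt$, and likewise for $Y$. Hence $U-D=\E X-\E Y$. Stretching the background by a factor of $s$ replaces $r$ by $r/s$. So if $\E X>\E Y$, then $O_i$ dominates $O_j$ as soon as $s>rL/\ln(U/D)$. (If $D=0$, Theorem \ref{theorem-sufficiency} gives dominance for every $s$.)

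A better pairing gives a better bound. In Tarsney's Generalized Basic Gamble, $X$ takes the values $-1$, $0$ and $2$ with probabilities $\frac12$, $\frac12-p$ and $p$, while $Y=0$ and the background is Laplace with decay rate $r=(\ln 20)/500$. Here $U=2p$, $D=\frac12$ and $L=3$, so Theorem \ref{theorem-sufficiency} gives dominance for
\[
p>e^{3r}/4\approx0.25453.
\]
But we may draw $S$ uniformly from $(0,2)$ and put $T=S/2-1$. Then $|S-T|\leq2$, and Corollary \ref{corollary-pairing} gives dominance for
\[
p>e^{2r}/4\approx0.25301.
\]
The exact threshold, as computed by Tarsney, is about $0.25226$.\footnote{Because the alternative in this example is a sure thing, Theorem 1 of \cite{mu2024} reaches the exact threshold. Corollary \ref{corollary-pairing} also applies when both options are risky.}

\section{A simpler proof?}
\label{section-simpler}

The first equality in my proof is the usual conditioning formula, which appears in both \cite{tarsney2018} and \cite{pomatto2020}. The difference lies in what follows it. Tarsney separates the integral into an increment and a decrement, restates the goal in terms of their quotient, and bounds that quotient below by $U/(RD)$.

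That bound is where the work is done. The shortest complete version of the earlier argument that I know runs as follows:
\begin{enumerate}
\item For each target $v$, take the infimum $m$ of $\beta(v-t)$ over the interior of the interval that carries $\Delta$.
\item Pass from the bound on ratios to the facts that $m>0$ and that $\beta(v-t)\leq Rm$ there.
\item Estimate the increment from below by $mU$ and the decrement from above by $RmD$, and compare the two estimates.
\end{enumerate}
This reasoning is older than its application to background uncertainty. It underlies the `almost stochastic dominance' of \cite{leshno2002}, where marginal utility plays the part of $\beta$ and is bounded by a multiple of its infimum.

Pairing replaces these three steps with an identity and one use of the definition of $R$, at the two points $v-S$ and $v-T$. Its cost is the introduction of $S$ and $T$, which are chosen once and serve for every target and every background. Nor is it the earlier estimate in new notation. In the example of \S\ref{section-illustrations}, take $p=0.254$ and a target far in the left tail. Replacing $\beta(v-t)$ by its infimum over the gains and its supremum over the losses yields a lower bound proportional to $2pe^{-2r}-\frac12e^{r}$, which is negative. Yet under the pairing $T=S/2-1$, every term in the average is positive.

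The ingredients of the pairing argument have precedents of their own. Treating a normalized difference of distribution functions as a density is the device behind the probabilistic mean value theorem of \cite{dicrescenzo1999}, which concerns variables that are already stochastically ordered. I apply that device to each sign of $\Delta$ separately. Offsetting a downward movement of probability by an upward one is the idea behind the transfers of \cite{muller2017}. And comparing integrals by averaging an inequality over pairs of points is familiar from the classical proof of Chebyshev's integral inequality. What I claim is only their use to simplify and sharpen Tarsney's argument.

\section{Conclusion}
\label{section-conclusion}

Under background uncertainty, one option's advantage over another at any target is an average of contests between a single gain and a single loss. The hypothesis of the Sufficiency Theorem ensures that the gain wins every contest, and the theorem follows.

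\appendix

\section{Proofs of theorems}

\Sufficiency*

\begin{proof}
Draw $S$ and $T$ with densities $\Delta^+/U$ and $\Delta^-/D$ (if $D=0$, put $T=S$). For any $v$, conditioning on $W=v-t$ gives
\begin{align}
\Pr(X+W\geq v)-\Pr(Y+W\geq v)
&=\int_{-\infty}^{\infty}\Delta(t)\,\beta(v-t)\,dt \label{equation-conditioning}\\
&=\E\bigl[\,U\beta(v-S)-D\beta(v-T)\,\bigr], \label{equation-pairing}
\end{align}
where both terms have finite expectation because $|\Delta|\leq1$. With probability $1$, both $S$ and $T$ lie in the interior of the interval of length $L$ that carries $\Delta$, and so
\[
D\beta(v-T)\leq RD\,\beta(v-S)<U\beta(v-S).
\]
Thus (\ref{equation-pairing}) is the expectation of a positive random variable, and is positive.
\end{proof}

\Necessity*

\begin{proof}
Put $Z_v=\Delta(v-W)$, so that $-1\leq Z_v\leq h$ and $d(v)=\E[Z_v^-]$. By (\ref{equation-conditioning}), which holds for any density, dominance says that $\E Z_v\geq0$ for all $v$ and $\E Z_v>0$ for some $v$. In particular, $h>0$. Now
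\[
(1+h)Z_v^-\leq h-Z_v,
\]
since this reduces to $Z_v\leq h$ when $Z_v\geq0$, and to $Z_v\geq-1$ when $Z_v<0$. Taking expectations gives $(1+h)\,d(v)\leq h$ for every $v$.
\end{proof}

\Pairing*

\begin{proof}
Identity (\ref{equation-pairing}) holds for any joint distribution of the gain and loss points. For the given one, with probability $1$,
\[
D\beta(v-T)\leq e^{r\ell}D\,\beta(v-S)<U\beta(v-S).
\]
So (\ref{equation-pairing}) is positive for every $v$.
\end{proof}

\begin{thebibliography}{7}

\bibitem[Di~Crescenzo(1999)]{dicrescenzo1999}
Antonio Di~Crescenzo.
\newblock A probabilistic analogue of the mean value theorem and its applications to reliability theory.
\newblock \emph{Journal of Applied Probability}, 36(3):706--719, 1999.

\bibitem[Guan et~al.(2026)Guan, Zou, and Hu]{guan2026}
Meng Guan, Zhenfeng Zou, and Taizhong Hu.
\newblock Moment inequalities for higher-order (inverse) stochastic dominance.
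\newblock arXiv:2601.03541, 2026.

\bibitem[Leshno and Levy(2002)]{leshno2002}
Moshe Leshno and Haim Levy.
\newblock Preferred by `all' and preferred by `most' decision makers: Almost stochastic dominance.
\newblock \emph{Management Science}, 48(8):1074--1085, 2002.

\bibitem[Mu et~al.(2024)Mu, Pomatto, Strack, and Tamuz]{mu2024}
Xiaosheng Mu, Luciano Pomatto, Philipp Strack, and Omer Tamuz.
\newblock Background risk and small-stakes risk aversion.
\newblock \emph{American Economic Review: Insights}, 6(2):262--276, 2024.
\newblock Theorem numbers follow arXiv:2010.08033.

\bibitem[M\"uller et~al.(2017)M\"uller, Scarsini, Tsetlin, and Winkler]{muller2017}
Alfred M\"uller, Marco Scarsini, Ilia Tsetlin, and Robert~L. Winkler.
\newblock Between first- and second-order stochastic dominance.
\newblock \emph{Management Science}, 63(9):2933--2947, 2017.

\bibitem[Pomatto et~al.(2020)Pomatto, Strack, and Tamuz]{pomatto2020}
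Luciano Pomatto, Philipp Strack, and Omer Tamuz.
\newblock Stochastic dominance under independent noise.
\newblock \emph{Journal of Political Economy}, 128(5):1877--1900, 2020.

\bibitem[Tarsney(2018)]{tarsney2018}
Christian~J. Tarsney.
\newblock Exceeding expectations: Stochastic dominance as a general decision theory.
\newblock arXiv:1807.10895, 2018. Version 8, August 2020.

\end{thebibliography}

\end{document}
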